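\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}

\title{\bf Conditioned spheres and the asymptotic volume\\ of the cut polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

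\begin{abstract}
\small
We determine the volume of the cut polytope of the complete graph on $n$ vertices up to a factor $1+O(n^{-1/2})$. It is asymptotic to the volume of its semidefinite relaxation, the elliptope, for which a product formula is known. In other words, almost every large correlation matrix is the correlation matrix of a vector of random signs. We derive this from a conditional limit theorem for the Euclidean sphere: if a uniform point is conditioned to make the same angle with $n$ random lines, then quadratic forms that are not frozen by the conditioning retain their low moments. The same argument shows that the Gram matrix of $n$ random unit vectors in $\R^m$ lies in the cut polytope with high probability when $m\geq n$, whereas it almost surely does not when $2\le m<n$.
\end{abstract}

\section{Introduction \& Main results}

Every positive semidefinite matrix with unit diagonal is the correlation matrix of a Gaussian vector, and that vector has maximal entropy among all vectors with this covariance. For vectors of signs the situation is different, as has been known since the work of Boole and, later, of Bell. If $X$ takes values in $\{-1,1\}^n$ and $\Sigma=\E[XX^T]$, then $\Sigma$ obeys linear inequalities such as $\Sigma_{12}+\Sigma_{13}+\Sigma_{23}\geq-1$, which do not follow from positivity. The two sets of matrices in question are the \emph{cut polytope} and the \emph{elliptope},
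\[
\CUT_n:=\conv\big\{xx^T: x\in\{-1,1\}^n\big\}\ \subseteq\ \mathcal E_n:=\big\{\Sigma\succeq0:\Sigma_{11}=\dots=\Sigma_{nn}=1\big\}.
\]
Through their entries above the diagonal, both are convex bodies in $\R^N$, where $N:=\binom n2$. The first is a basic object of combinatorial optimization, metric geometry and the theory of Bell inequalities, and deciding membership in it is NP-complete \cite{DL97,Pit91}. The second \cite{LP95} is the relaxation behind the Goemans--Williamson algorithm \cite{GW95}. In the worst case they are far apart: to cover $\mathcal E_n$, one has to dilate $\CUT_n$ about the identity by a factor of order $\log n$ \cite{AMMN06}.

How large is the cut polytope, and by how much do its relaxations overshoot it? Ko, Lee and Steingr\'imsson \cite{KLS97} approached this question by volume and computed the volume of a linear relaxation; Lee and Skipper \cite{LS20} treated sparse graphs. The volume of $\mathcal E_n$ is known exactly (see \cite{Joe06}). The closest earlier work is that of Avis, Devroye and Deza \cite{ADD26}, who compare the volumes of the cut polytope, the metric polytope and the elliptope, and show that for large $n$ the elliptope is much smaller than the metric polytope. As for $\CUT_n$ itself, rounding a Gaussian vector to its signs shows that the entrywise map $\frac2\pi\arcsin$ sends $\mathcal E_n$ into $\CUT_n$. Its Jacobian is at least $(2/\pi)^N$, and so
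\begin{equation}\label{EqOld}
(2/\pi)^{N}\leq\frac{\vol_N(\CUT_n)}{\vol_N(\mathcal E_n)}\leq1 .
\end{equation}
We know of no earlier result that determines $\vol_N(\CUT_n)$ even up to a factor $e^{o(n^2)}$. The first values of the ratio, about $0.54$ for $n=3$ and $0.24$ for $n=4$, suggest that it tends to zero.

In this work we prove that the ratio tends to one. The approach has a parallel in the statistical mechanics of high-dimensional balls. Building on \cite{KP21,KR18}, Fr\"uhwirth and Prochno \cite{FP21} condition a uniform point of an Orlicz ball on a rare event, weigh the possible empirical measures by their entropy, and read off the conditional law from the maximizer. One lesson of their analysis is that a constraint which the maximizer already satisfies leaves no trace in the limit. We consider the Gaussian entropy maximizer with covariance $\Sigma$, in its micro-canonical form on a sphere, and condition on the rare event that all coordinates are close to $\pm1$. The Gaussian coordinates already have variance one. We show that, for typical $\Sigma$, the conditioning therefore leaves the covariance almost unchanged. Large deviation principles are too coarse to decide exact membership in a polytope, so the theorems of \cite{FP21} cannot be applied as they stand. We use a second-moment bound for two independent samples to discard atypical pairs, and an expansion in spherical harmonics for the remaining ones.

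Several ingredients have precedents elsewhere. The Gaussian ansatz is familiar from the inverse Ising problem \cite{SM09}. The two-sample computation is of the kind used for the symmetric binary perceptron \cite{APZ19}. Orthogonal expansions of partition functions and likelihood ratios appear in \cite{ALR87,KWB22}, and equations of the form $\ip{u_i}{z}^2=1$ with random $u_i$ are studied, for sum-of-squares lower bounds, in \cite{GJJPR20}.

\subsection{Main results}

We first describe the conditioned measure; further notation is collected in Section \ref{SecPrelim}. Let $\sigma$ be the uniform probability measure on $\Sph^{n-1}$, let $p$ be the density of one coordinate under $\sigma$, and let $u_1,\dots,u_n$ be independent with law $\sigma$. We put $\eps:=n^{-9}$ and
\begin{equation}\label{EqNu}
\psi(t):=\frac{n|t|}{2\eps\,p(t)}\,\mathbf 1_{\{|nt^2-1|\leq\eps\}},\qquad
w(\theta):=\prod_{i=1}^n\psi(\ip{u_i}{\theta}),\qquad \nu_n(d\theta):=w(\theta)\,\sigma(d\theta).
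\end{equation}
The random measure $\nu_n$ is carried by the compact set
\[
S_n:=\big\{\theta\in\Sph^{n-1}:|n\ip{u_i}{\theta}^2-1|\leq\eps\ \text{ for } i=1,\dots,n\big\},
\]
on which $w$ is constant up to a factor $1+O(n^{-8})$. So $\nu_n$ is essentially a multiple of $\sigma$ conditioned on $S_n$. Let $\mathcal A_n$ be the space of symmetric $n\times n$ matrices $A$ with
\[
\tr A=0\qquad\text{and}\qquad\ip{Au_i}{u_i}=0,\quad i=1,\dots,n,
\]
and write $f_A(\theta):=n\ip{A\theta}{\theta}$. For $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$, the first three moments of $f_A$ under $\sigma$ are $0$, $2+O(1/n)$ and $O(1)$. Our first result compares them with the moments after conditioning.

\begin{thmalpha}\label{ThmA}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$ and all $\lambda\in[1,n^{1/4}]$. With probability at least $1-C\lambda^{-2}$, we have $|\nu_n(\Sph^{n-1})-1|\leq C\lambda/n$ and, simultaneously for all $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$,
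\[
\Big|\int f_A\,d\nu_n\Big|\leq\frac{C\lambda}{\sqrt n},\qquad
\Big|\int f_A^2\,d\nu_n-2\Big|\leq\frac{C\lambda}{\sqrt n},\qquad
\Big|\int f_A^3\,d\nu_n\Big|\leq C\lambda .
\]
\end{thmalpha}

\begin{rem}
Let $U$ be the matrix with rows $u_1,\dots,u_n$ and let $\Sigma=UU^T$. For $\theta\in S_n$, the vector $y=\sqrt n\,U\theta$ is entrywise within $\eps$ of a sign vector and satisfies $\ip{\Sigma^{-1}y}{y}=n$. Thus $\nu_n$ is a micro-canonical Ising ensemble whose Hamiltonian is that of the Gaussian law with covariance $\Sigma$. The uniformity in $A$ is essential, because we shall take for $A$ the normal of a separating hyperplane, which depends on $U$.
\end{rem}

The second result answers the volume question.

\begin{thmalpha}\label{ThmB}
There are absolute constants $C,\kappa\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For all $n\geq2$,
\[
1-\frac C{\sqrt n}\leq\frac{\vol_N(\CUT_n)}{\vol_N(\mathcal E_n)}\leq1 .
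\]
Consequently, as $n\to\infty$,
\begin{equation}\label{EqVolume}
\vol_N(\CUT_n)=\big(\kappa+O(n^{-1/2})\big)\,n^{-1/24}\Big(\frac{2\pi}{n}\Big)^{n(n-1)/4}e^{n^2/8-n/4}.
\end{equation}
\item[(ii)] Let $\Sigma_{n,m}$ be the Gram matrix of $n$ independent uniform points on $\Sph^{m-1}$, where $m,n\geq2$. Then
\[
\prb[\Sigma_{n,m}\in\CUT_n]\geq1-\frac C{\sqrt m}\quad\text{if } m\geq n,\qquad
\prb[\Sigma_{n,m}\in\CUT_n]=0\quad\text{if } m<n .
\]
\end{itemize}
\end{thmalpha}

We obtain Theorem \ref{ThmB} from Theorem \ref{ThmA} by a separation argument, followed by rounding and a change of variables. Some comments are in order.

\begin{rem}
For the cut polytope with $0/1$ vertices, multiply \eqref{EqVolume} by $2^{-N}$. For the Boolean quadric (or correlation) polytope in $n-1$ variables, which is its image under the covariance map \cite{DL97}, multiply by a further factor $2^{-\binom{n-1}2}$.
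\end{rem}

\begin{rem}
The result depends on the numerical fact that $2>\sqrt e$. Heuristically, a sign vector has entropy $\log2$ per coordinate, and imposing a typical $\Sigma\in\mathcal E_n$ costs $-\frac1{2n}\log\det\Sigma\approx\frac12$. The inequality enters the proof in Lemma \ref{LemEntropy}. For the bipartite version of the problem, natural random models behave in the opposite way \cite{GLPV17}.
\end{rem}

\begin{rem}
We do not claim that the rate $n^{-1/2}$ is optimal. The ratio in (i) is at most $1-e^{-Cn}$ for $n\geq3$. Indeed, by Proposition \ref{PropDensity}, the leading $3\times3$ block of a uniform element of $\mathcal E_n$ has density proportional to $\det^{(n-3)/2}$, and it violates a triangle inequality on a fixed open set.
\end{rem}

\section{Notation and Preliminaries}\label{SecPrelim}

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\|A\|$ and $\|A\|_{\HS}$ for the operator and Hilbert--Schmidt norms, $I$ for the identity matrix, and $\|g\|_2$ for the norm in $L^2(\sigma)$. The letters $c,C$ denote positive absolute constants that may vary from line to line, and the constants in $O(\cdot)$ are absolute as well. Unless stated otherwise, $n$ is assumed to exceed a suitable absolute constant.

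The density of a coordinate is $p(t)=c_n(1-t^2)^{(n-3)/2}$ on $[-1,1]$, with $c_n=\sqrt{n/(2\pi)}\,(1+O(1/n))$. If $\theta,\theta'\in\Sph^{n-1}$ satisfy $\ip\theta{\theta'}=r\in(-1,1)$ and $u\sim\sigma$, then $(\ip u\theta,\ip u{\theta'})$ has the density
\begin{equation}\label{EqPair}
p_r(s,t)=\frac{n-2}{2\pi\sqrt{1-r^2}}\Big(1-\frac{(s+t)^2}{2(1+r)}-\frac{(s-t)^2}{2(1-r)}\Big)_+^{(n-4)/2}.
\end{equation}
We abbreviate $\rho(r):=|r|+n^{-1/2}$ and shall often use that, for $0\leq j\leq20$,
\begin{equation}\label{EqMoments}
p(r)\leq C\sqrt n\,e^{-nr^2/10}\qquad\text{and}\qquad\int_{-1}^1\rho(r)^j\sqrt n\,e^{-nr^2/10}\,dr\leq Cn^{-j/2}.
\end{equation}
Polar coordinates and the equivalence of moments of Gaussian quadratic forms show that a symmetric matrix $B$ of trace zero satisfies
\begin{equation}\label{EqQuad}
\int\ip{B\theta}\theta^2\,\sigma(d\theta)=\frac{2\|B\|_{\HS}^2}{n(n+2)},\qquad
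\int\ip{B\theta}\theta^6\,\sigma(d\theta)\leq\frac{C\|B\|_{\HS}^6}{n^6}.
\end{equation}

\subsection{Spherical harmonics \& Gaussian integration}

The facts recalled here can be found in \cite[Chapter 1]{DX13}. Let $\mathcal H_k$ be the space of harmonic polynomials on $\R^n$ that are homogeneous of degree $k$. Its dimension $d_k$ is at most $n^k$, and $d_2=(n-1)(n+2)/2$. Let $\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto $\mathcal H_k$, and let $P_k$ be the Gegenbauer polynomial normalized by $P_k(1)=1$. The polynomials $Q_k:=\sqrt{d_k}\,P_k$ form an orthonormal basis of $L^2(p(t)\,dt)$, and $Q_k(\ip u\cdot)\in\mathcal H_k$ as a function on the sphere. We have $|P_k|\leq1$ on $[-1,1]$ and
\begin{gather}
\int Q_k(\ip u\theta)\,Q_l(\ip u{\theta'})\,\sigma(du)=\delta_{kl}\,P_k(\ip\theta{\theta'}),\label{EqAdd}\\
\|\Pi_kg\|_2^2=d_k\iint P_k(\ip\theta{\theta'})\,g(\theta)g(\theta')\,\sigma(d\theta)\sigma(d\theta').\label{EqProjNorm}
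\end{gather}
From $P_0=1$, $P_1(t)=t$ and $(k+n-2)P_{k+1}=(2k+n-2)tP_k-kP_{k-1}$ we get $P_2(t)=\frac{nt^2-1}{n-1}$ and
\begin{equation}\label{EqPk}
|P_k(t)|\leq C\rho(t)^k,\qquad k\leq6 .
\end{equation}
If $P$ is a homogeneous polynomial of degree $k$, then
\begin{equation}\label{EqHarm}
\Pi_kP=\sum_{0\leq j\leq k/2}\frac{(-1)^j|x|^{2j}\Delta^jP}{2^jj!\,\prod_{i=1}^j(n+2k-2-2i)} .
\end{equation}
For a polynomial $R$, let $R(\partial)$ denote the corresponding differential operator.

\begin{lem}\label{LemGauss}
Let $F\in\mathcal H_k$ and let $P$ be a homogeneous polynomial of degree $k+2j$. Then
\[
\int FP\,d\sigma=\frac{(\Delta^jP)(\partial)F}{2^jj!\;n(n+2)\cdots(n+2k+2j-2)} .
\]
The numerator does not change if a polynomial multiple of $|x|^2$ is added to $\Delta^jP$.
\end{lem}

\begin{proof}
Let $g$ be a standard Gaussian vector. The integral equals $\E[F(g)P(g)]/\E|g|^{2k+2j}$, and $\E|g|^{2k+2j}=n(n+2)\cdots(n+2k+2j-2)$. Since $F$ is harmonic, $F(\partial)e^{-|x|^2/2}=(-1)^kF(x)e^{-|x|^2/2}$. Integration by parts gives $\E[F(g)P(g)]=\E[(F(\partial)P)(g)]$. A homogeneous polynomial $R$ of degree $2j$ satisfies $\E R(g)=\Delta^jR/(2^jj!)$, and $F(\partial)R=R(\partial)F$ whenever $R$ is homogeneous of degree $k$. This proves the formula. The last assertion holds because $\Delta F=0$.
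\end{proof}

\subsection{Random Gram matrices}

The Gram matrix $\Sigma_{n,m}$ is a Wishart matrix normalized to have unit diagonal, and its law is classical.

\begin{proposition}[Theorem 5.1.3 in \cite{Mui82}]\label{PropDensity}
For $m\geq n\geq2$, the matrix $\Sigma_{n,m}$ has the Lebesgue density
\[
\frac{\Gamma(m/2)^n}{\pi^{n(n-1)/4}\prod_{i=0}^{n-1}\Gamma\big((m-i)/2\big)}\,(\det\Sigma)^{(m-n-1)/2},\qquad\Sigma\in\mathcal E_n .
\]
In particular, $\Sigma_{n,n+1}$ is uniformly distributed on $\mathcal E_n$.
\end{proposition}

From now on, $U$ is the matrix with rows $u_1,\dots,u_n$, and $\Sigma:=UU^T$ has the law of $\Sigma_{n,n}$. We also put $G:=(\Sigma_{ij}^2-1/n)_{i,j=1}^n$. This is the Gram matrix, in the Hilbert--Schmidt inner product, of the matrices $u_iu_i^T-I/n$.

\begin{lem}\label{LemGood}
With probability at least $1-Cn^{-1/2}$, we have
\[
\text{\rm(a) }\|U\|\leq6,\qquad\text{\rm(b) }\max_{i\neq j}|\Sigma_{ij}|\leq n^{-1/4},\qquad\text{\rm(c) }G\succeq\tfrac14I,\qquad\text{\rm(d) }\tr\Sigma^{-1}\leq n^5 .
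\]
\end{lem}

\begin{proof}
Write $u_i=g_i/|g_i|$ with independent standard Gaussian vectors $g_i$. Outside an event of probability $Ce^{-cn}$, the matrix with rows $g_i$ has norm at most $3\sqrt n$ and all $|g_i|$ are at least $\sqrt n/2$ (see \cite[Sections 3.1 and 7.3]{Ver18}). This gives (a). Part (b) follows from \eqref{EqMoments} and a union bound.

For (c), write $G=(1-\frac1n)(I+B)$, where $B_{ii}=0$ and $B_{ij}=P_2(\Sigma_{ij})$ for $i\neq j$. By \eqref{EqAdd}, we have $\E[B_{ij}B_{jk}B_{kl}B_{li}]=d_2^{-3}$ for distinct $i,j,k,l$. Each of the other $O(n^3)$ terms of $\E\tr B^4$ is at most $\E B_{12}^4\leq Cn^{-4}$, by H\"older's inequality. Hence $\E\tr B^4\leq C/n$, and $\|B\|\leq\frac12$ with probability at least $1-C/n$.

Finally, $\tr\Sigma^{-1}=\sum_ih_i^{-2}$, where $h_i$ is the distance of $u_i$ from the span of the other rows. Each $h_i$ is distributed as the modulus of a coordinate, so $\prb[h_i\leq n^{-2}]\leq2c_nn^{-2}\leq Cn^{-3/2}$. A union bound yields (d).
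\end{proof}

\section{Proof of Theorem \ref{ThmA}}

We begin with the two-point function of the weight $w$. Let $\tau$ be a symmetric random variable such that $n\tau^2$ is uniform on $[1-\eps,1+\eps]$, and let $\tau'$ be an independent copy. The density of $\tau$ is $\psi p$. Moreover,
\begin{equation}\label{EqPtau}
p(\tau)=\sqrt{\frac n{2\pi e}}\,\big(1+O(1/n)\big),\qquad\text{and hence}\qquad0\leq\psi\leq C/\eps .
\end{equation}
The coefficients of $\psi$ in the basis $(Q_k)$ are $b_k:=\E Q_k(\tau)$. We have $b_0=1$, the odd coefficients vanish, and $|b_4|,|b_6|\leq C$ by \eqref{EqPk}. Since $\E\tau^2=1/n$, we also have
\[
b_2=0 .
\]
This identity expresses that $\sigma$ already satisfies the constraints on average. For $\ip\theta{\theta'}=r\in(-1,1)$, we define
\begin{equation}\label{EqK}
K(r):=\int\psi(\ip u\theta)\,\psi(\ip u{\theta'})\,\sigma(du)=\E\,\frac{p_r(\tau,\tau')}{p(\tau)p(\tau')}=\sum_{k\geq0}b_k^2P_k(r),
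\end{equation}
where the last equality comes from \eqref{EqAdd}. The function $K$ is even, $0\leq K\leq C/\eps$, and $\E[w(\theta)w(\theta')]=K(r)^n$.

\begin{lem}\label{LemEntropy}
We have
\[
K(r)^np(r)\leq C\sqrt n\,e^{-nr^2/10}\quad\text{for }|r|\leq\tfrac12,\qquad\text{and}\qquad\int_{|r|>1/2}K(r)^np(r)\,dr\leq e^{-cn}.
\]
\end{lem}

\begin{rem}
The proof shows that $K(r)^np(r)$ is governed by the $n$-th power of
\[
\Psi(r):=\frac{e^{r/(1+r)}+e^{-r/(1-r)}}2=e^{-r^2/(1-r^2)}\cosh\frac r{1-r^2}.
\]
This is the value of an entropy maximization problem. Let $\mu_0$ be the uniform law on $\{-1,1\}$ and let $H$ denote relative entropy. Then
\[
\log\Psi(r)=\max_\mu\Big\{\frac{r\int s\,\mu(ds)-r^2}{1-r^2}-H(\mu|\mu_0)\Big\},
\]
and the maximum is attained at the Gibbs measure proportional to $e^{rs/(1-r^2)}\mu_0(ds)$. Here $\mu$ stands for the empirical measure of the signs of $\ip{u_i}\theta\ip{u_i}{\theta'}$, and $H(\mu|\mu_0)$ is its cost in Sanov's theorem. Uncorrelated pairs give $\Psi(0)=1$, while coinciding pairs give $\Psi(1-)=\sqrt e/2<1$.
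\end{rem}

\begin{proof}[Proof (of Lemma \ref{LemEntropy})]
If $\tau\tau'>0$, then $(\tau+\tau')^2\geq4(1-\eps)/n$. Otherwise the same bound holds for $(\tau-\tau')^2$. Both cases have probability $\frac12$. Using $(1-y)_+\leq e^{-y}$ in \eqref{EqPair}, together with \eqref{EqPtau}, we obtain
\[
K(r)\leq\Big(1+\frac Cn\Big)\frac e{2\sqrt{1-r^2}}\big(e^{-\beta/(1+r)}+e^{-\beta/(1-r)}\big),\qquad\beta:=\Big(1-\frac4n\Big)(1-\eps).
\]
Now $e^{-\beta y}\leq e^{-y}+C/n$ for all $y\geq0$, and $\Psi\geq\frac12$. Therefore
\[
K(r)\leq\Big(1+\frac Cn\Big)\frac{\Psi(r)}{\sqrt{1-r^2}} .
\]
We claim that $\Psi(r)\leq e^{-r^2/10}$ on $(-1,1)$. For $|r|\leq\frac23$, the bound $\cosh y\leq e^{y^2/2}$ gives
\[
\log\Psi(r)\leq\frac{r^2}{1-r^2}\Big(\frac1{2(1-r^2)}-1\Big)\leq-\frac{r^2}{10}.
\]
For $|r|\geq\frac23$, we have $\Psi(r)\leq\frac12(\sqrt e+e^{-2})<0.9<e^{-1/10}$. This proves the claim, and we conclude that
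\[
K(r)^jp(r)\leq C\sqrt n\,(1-r^2)^{(n-3-j)/2}e^{-jr^2/10},\qquad0\leq j\leq n .
\]
The first assertion is the case $j=n$. For the second, take $j=n-3$ and bound the remaining three factors $K(r)$ by $C/\eps=Cn^9$.
\end{proof}

Near the origin we need a finer description. Put $\kappa_k(r):=b_k^2P_k(r)$.

\begin{lem}\label{LemLocal}
For $|r|\leq\frac12$, we have $|K(r)-1-\kappa_4(r)-\kappa_6(r)|\leq C\rho(r)^8$.
\end{lem}

\begin{proof}
Since $|\tau|,|\tau'|\leq2n^{-1/2}$, formulas \eqref{EqPair}, \eqref{EqPtau} and \eqref{EqK} show that $K$ extends from $[-\frac12,\frac12]$ to a holomorphic function on the disc $|r|<\frac34$ which is bounded by $C$. Let $T$ be its Taylor polynomial of degree $6$ at the origin, and let $Z:=K-T$. By Cauchy's estimates and evenness, $T$ has bounded coefficients and $|Z(r)|\leq Cr^8$ for $|r|\leq\frac12$. On the rest of $(-1,1)$ we have $|Z|\leq C/\eps$.

Write $T=\sum_{k\in\{0,2,4,6\}}\alpha_kP_k$. Comparing with the expansion in \eqref{EqK}, and using \eqref{EqMoments} and \eqref{EqPk}, we get
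\[
|\alpha_k-b_k^2|=d_k\Big|\int ZP_k\,p\Big|\leq Cn^k\big(n^{-4-k/2}+\eps^{-1}e^{-cn}\big)\leq Cn^{-(8-k)/2}.
\]
Since $n^{-1/2}\leq\rho$, it follows that $|(\alpha_k-b_k^2)P_k|\leq C\rho^8$. It remains to recall that $b_0=1$ and $b_2=0$.
\end{proof}

We now split the weight as $w=1+w_1+w_2+w_3$, where
\[
w_1(\theta):=\sum_{i=1}^n(b_4Q_4+b_6Q_6)(\ip{u_i}\theta),\qquad
w_2(\theta):=b_4^2\sum_{i<j}Q_4(\ip{u_i}\theta)\,Q_4(\ip{u_j}\theta),
\]
and $w_3$ is the remainder.

\begin{proposition}\label{PropSecond}
For $k\leq6$, we have $\E\|\Pi_kw_2\|_2^2\leq Cn^{k/2-2}$ and $\E\|\Pi_kw_3\|_2^2\leq Cn^{k/2-3}$.
\end{proposition}

\begin{proof}
Fix $\theta$ and regard $w(\theta)$ as a function of $(u_1,\dots,u_n)$. Its component in $\mathcal H_{k_1}\otimes\dots\otimes\mathcal H_{k_n}$ is $\prod_ib_{k_i}Q_{k_i}(\ip{u_i}\theta)$. The terms $1,w_1,w_2,w_3$ collect these components over four disjoint sets of multi-indices, which do not depend on $\theta$. By orthogonality and \eqref{EqAdd}, for $r=\ip\theta{\theta'}$,
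\[
\E[w_2(\theta)w_2(\theta')]=\binom n2\kappa_4(r)^2,\qquad\E[w_3(\theta)w_3(\theta')]=D(r),
\]
where $D:=K^n-1-n(\kappa_4+\kappa_6)-\binom n2\kappa_4^2$. Hence \eqref{EqProjNorm}, \eqref{EqPk} and \eqref{EqMoments} give
\[
\E\|\Pi_kw_2\|_2^2\leq Cn^{k+2}\int\rho^{k+8}p\leq Cn^{k/2-2}.
\]

For $|r|\leq\frac12$, Lemma \ref{LemLocal} shows that $y:=K-1$ satisfies $|y|\leq C\rho^4$ and $|y^2-\kappa_4^2|\leq C\rho^{10}$. By Taylor's formula,
\[
\Big|K^n-1-ny-\binom n2y^2\Big|\leq n^3|y|^3(1+K^n).
\]
Combining these bounds with Lemmas \ref{LemLocal} and \ref{LemEntropy}, we obtain
\[
|D(r)|\,p(r)\leq C\big(n\rho^8+n^2\rho^{10}+n^3\rho^{12}\big)\sqrt n\,e^{-nr^2/10},\qquad|r|\leq\tfrac12 .
\]
For $|r|>\frac12$ we use $|D|\leq K^n+Cn^2$, and this range contributes at most $e^{-cn}$ to $\int|D|p$. Thus, by \eqref{EqMoments},
\[
\E\|\Pi_kw_3\|_2^2=d_k\int P_kD\,p\leq Cn^k\big(n^{-k/2-3}+e^{-cn}\big)\leq Cn^{k/2-3}.\qedhere
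\]
\end{proof}

Proposition \ref{PropSecond} is too weak for the top-degree part of $w_2$, and it says nothing about $w_1$. In the next three lemmas these terms are bounded deterministically, using the special form of the test functions $f_A^\ell$.

\begin{lem}\label{LemOneRow}
Suppose that $\|U\|\leq6$. Let $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$, and let $\ell\in\{2,3\}$. Then $|\int f_A^\ell w_1\,d\sigma|\leq C/n$.
\end{lem}

\begin{proof}
Fix $u=u_i$ and write $\theta=tu+\sqrt{1-t^2}\,\omega$, where $t$ has density $p$ and $\omega$ is an independent uniform point of the unit sphere in $u^\perp$. Put $X:=\ip{Au}\omega$ and $W:=\ip{A\omega}\omega$. Since $\ip{Au}u=0$, we have $\ip{A\theta}\theta=2t\sqrt{1-t^2}\,X+(1-t^2)W$. The compression of $A$ to $u^\perp$ has trace zero, so $\E W^4\leq Cn^{-4}$ by \eqref{EqQuad}. Also $\E X^4\leq C|Au|^4n^{-2}$. By the symmetry $\omega\mapsto-\omega$,
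\begin{align*}
\E\big[\ip{A\theta}\theta^2\,\big|\,t\big]&=4t^2(1-t^2)\,\E X^2+(1-t^2)^2\,\E W^2,\\
\E\big[\ip{A\theta}\theta^3\,\big|\,t\big]&=12t^2(1-t^2)^2\,\E[X^2W]+(1-t^2)^3\,\E W^3 .
\end{align*}
In both cases the coefficients of $t^4$ and $t^6$ are at most $Cn^{2-\ell}(|Au|^2/n+n^{-2})$ in modulus. For $k\in\{4,6\}$, the polynomial $Q_k$ is orthogonal to $1$ and $t^2$, and $\int t^4|Q_k|p\leq(\int t^8p)^{1/2}\leq Cn^{-2}$. Hence
\[
\Big|\int f_A(\theta)^\ell\,Q_k(\ip u\theta)\,\sigma(d\theta)\Big|\leq C\Big(\frac{|Au|^2}n+\frac1{n^2}\Big).
\]
We sum over $i$ and use $\sum_i|Au_i|^2=\|UA\|_{\HS}^2\leq36$.
\end{proof}

\begin{lem}\label{LemTriple}
Let $\ell\in\{2,3\}$, $F\in\mathcal H_{2\ell}$ and $u,v\in\Sph^{n-1}$, and put $\gamma:=\ip uv$. Then
\[
n^\ell\Big|\int F(\theta)\,Q_4(\ip u\theta)\,Q_4(\ip v\theta)\,\sigma(d\theta)\Big|\leq C\rho(\gamma)^{4-\ell}\max_{|\alpha|,|\beta|\leq1}|F(\alpha u+\beta v)| .
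\]
\end{lem}

\begin{proof}
Write $t=\ip ux$, $s=\ip vx$, $a=1/(n+4)$ and $a'=1/(n+2)$. By \eqref{EqHarm}, the harmonic projection of $t^4$ is
\[
Y_u(x):=t^4-6at^2|x|^2+3aa'|x|^4 .
\]
On the sphere, $Q_4(\ip u\cdot)=\sqrt{d_4}\,Y_u/Y_u(u)$, and $\sqrt{d_4}/Y_u(u)\leq2n^2$. We apply Lemma \ref{LemGauss} with $P=Y_uY_v$, $k=2\ell$ and $j=4-\ell$. The denominator there is at least $n^{4+\ell}$. So the left-hand side of the claim is at most $4|R(\partial)F|$, where $R:=\Delta^{4-\ell}(Y_uY_v)$ is needed only modulo $|x|^2$.

Let $\equiv$ denote equality modulo $|x|^2$. Differentiation gives
\begin{align*}
\nabla Y_u&\equiv4t^3u-12at^2x,\\
\nabla^2Y_u&\equiv12t^2uu^T-24at\,(ux^T+xu^T)-12at^2I+24aa'xx^T .
\end{align*}
Since $Y_u$ and $Y_v$ are harmonic, it follows that
\begin{align*}
\Delta(Y_uY_v)&=2\ip{\nabla Y_u}{\nabla Y_v}\equiv32\gamma\,t^3s^3-96a\,(t^4s^2+t^2s^4),\\
\Delta^2(Y_uY_v)&=4\tr(\nabla^2Y_u\nabla^2Y_v)\equiv576\gamma^2t^2s^2+R'(t,s),
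\end{align*}
where $R'$ is a form of degree four with coefficients $O(1/n)$. (The product of the two multiples of $I$ contributes $576a^2n\,t^2s^2$ to $R'$.) In both cases, $R$ is equivalent to a form of degree $2\ell$ in $(t,s)$ whose coefficients are at most $C\rho(\gamma)^{4-\ell}$ in modulus.

The monomial $t^is^{2\ell-i}$ contributes $\partial_u^i\partial_v^{2\ell-i}F$, which is $i!\,(2\ell-i)!$ times a coefficient of the polynomial $(\alpha,\beta)\mapsto F(\alpha u+\beta v)$. All norms on the polynomials of degree at most six in two variables are equivalent, and the claim follows.
\end{proof}

\begin{lem}\label{LemTwoRows}
Suppose that {\rm(a)} and {\rm(b)} of Lemma \ref{LemGood} hold. Let $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$, and let $\ell\in\{2,3\}$. Then $|\int\Pi_{2\ell}(f_A^\ell)\,w_2\,d\sigma|\leq Cn^{-(4-\ell)/4}$.
\end{lem}

\begin{proof}
Let $q(x):=\ip{Ax}x$ and $F:=\Pi_{2\ell}(q^\ell)$, so that $\Pi_{2\ell}(f_A^\ell)=n^\ell F$. Since $\tr A=0$ and $\tr A^2=1$,
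\begin{gather*}
\Delta q^2=8|Ax|^2,\qquad\Delta^2q^2=16,\\
\Delta q^3=24\,q\,|Ax|^2,\qquad\Delta^2q^3=48\,q+192\ip{A^3x}x,\qquad\Delta^3q^3=384\tr A^3 .
\end{gather*}
Let $x=\alpha u_i+\beta u_j$ with $|\alpha|,|\beta|\leq1$. Because $q(u_i)=q(u_j)=0$, we have $|q(x)|\leq2|\ip{Au_i}{u_j}|\leq2$. Moreover, $|x|\leq2$ and $|Ax|^2\leq2(|Au_i|^2+|Au_j|^2)$. Hence \eqref{EqHarm} yields
\[
|F(x)|\leq C\Big(\ip{Au_i}{u_j}^2+\frac{|Au_i|^2+|Au_j|^2}n+\frac1{n^2}\Big).
\]
The sum of the right-hand side over all $i<j$ is at most $C(\|UAU^T\|_{\HS}^2+\|UA\|_{\HS}^2+1)$, which is bounded by (a). By (b), we have $\rho(\Sigma_{ij})\leq2n^{-1/4}$ for $i\neq j$. The claim follows by applying Lemma \ref{LemTriple} to each term of $w_2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{ThmA})]
We use Proposition \ref{PropSecond}, Markov's inequality and Lemma \ref{LemGood}. Since $n^{-1/2}\leq\lambda^{-2}$, there is an event of probability at least $1-C\lambda^{-2}$ on which (a) and (b) hold and
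\begin{equation}\label{EqEvent}
\|\Pi_kw_2\|_2\leq\lambda n^{k/4-1},\qquad\|\Pi_kw_3\|_2\leq\lambda n^{k/4-3/2},\qquad k\in\{0,2,4,6\}.
\end{equation}
The rest of the argument is deterministic. Since $\int w_1\,d\sigma=0$, the case $k=0$ gives the bound on the total mass of $\nu_n$.

Let $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$, and put $f:=f_A$. For $\ell\leq3$, the function $f^\ell$ lies in $\mathcal H_0\oplus\mathcal H_2\oplus\dots\oplus\mathcal H_{2\ell}$, and $\|f^\ell\|_2\leq C$ by \eqref{EqQuad}. As $f\in\mathcal H_2$ is orthogonal to $1$ and to $w_1$,
\[
\Big|\int f\,d\nu_n\Big|\leq\|f\|_2\big(\|\Pi_2w_2\|_2+\|\Pi_2w_3\|_2\big)\leq C\lambda n^{-1/2}.
\]
For $\ell\in\{2,3\}$, Lemmas \ref{LemOneRow} and \ref{LemTwoRows} and the Cauchy--Schwarz inequality give
\[
\Big|\int f^\ell\,d\nu_n-\int f^\ell\,d\sigma\Big|\leq\frac Cn+Cn^{-(4-\ell)/4}+C\sum_{i=0}^{\ell-1}\|\Pi_{2i}w_2\|_2+C\sum_{i=0}^{\ell}\|\Pi_{2i}w_3\|_2 .
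\]
By \eqref{EqEvent}, the right-hand side is at most $C\lambda n^{(\ell-3)/2}$. Finally, $\int f^2d\sigma=2n/(n+2)$ and $|\int f^3d\sigma|\leq C$ by \eqref{EqQuad}. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}

Theorem \ref{ThmA} controls the covariance of $\nu_n$ only up to an error of order $n^{-1/2}$. This is too large for our purpose, because dilating a body in $\R^N$ by a factor $1+\delta$ multiplies its volume by $(1+\delta)^N$. The second and third moments allow us to remove the error by passing to another measure on the same set.

\begin{proposition}\label{PropIsotropic}
With probability at least $1-Cn^{-1/2}$, there is a probability measure $\mu$ on $S_n$ such that $M:=n\int\theta\theta^T\mu(d\theta)$ satisfies $\|M-I\|_{\HS}\leq2\eps\sqrt n$.
\end{proposition}

\begin{proof}
Let $C_0\geq1$ be the constant of Theorem \ref{ThmA}, and take $\lambda:=n^{1/4}/(2C_0)$. We work on the intersection of the events in Theorem \ref{ThmA} and Lemma \ref{LemGood}, which has the required probability.

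Let $A\in\mathcal A_n$ with $\|A\|_{\HS}=1$, and suppose that $f_A\leq0$ on $S_n$. As $f_A$ then has constant sign on the support of $\nu_n$, the Cauchy--Schwarz inequality gives, for large $n$,
\[
1\leq\Big(\int f_A^2\,d\nu_n\Big)^2\leq\Big|\int f_A\,d\nu_n\Big|\,\Big|\int f_A^3\,d\nu_n\Big|\leq\frac{C_0^2\lambda^2}{\sqrt n}=\frac14 ,
\]
a contradiction. So every $f_A$ with $A\in\mathcal A_n\setminus\{0\}$ takes a positive value on $S_n$. In particular, $S_n$ is not empty.

By the separation theorem, the origin lies in the convex hull of the orthogonal projection of the compact set $\{\theta\theta^T:\theta\in S_n\}$ onto $\mathcal A_n$. Hence there is a probability measure $\mu$ on $S_n$ for which $M$ is orthogonal to $\mathcal A_n$. This means that $M$ is a linear combination of $I$ and the matrices $u_iu_i^T$. Since $\tr M=n$, there is $z\in\R^n$ with
\[
M-I=\sum_{i=1}^nz_i\big(u_iu_i^T-I/n\big).
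\]
Taking inner products with $u_iu_i^T-I/n$, we find that $(Gz)_i=\ip{Mu_i}{u_i}-1$. This number lies in $[-\eps,\eps]$, by the definition of $S_n$. By Lemma \ref{LemGood}\,(c),
\[
\|M-I\|_{\HS}^2=\ip{Gz}z\leq4|Gz|^2\leq4n\eps^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{LemRound}
Let $\delta:=n^{-6}$. If a measure $\mu$ as in Proposition \ref{PropIsotropic} exists, then $(\Sigma+\delta I)/(1+\delta)\in\CUT_n$.
\end{lem}

\begin{proof}
For $\theta\in S_n$, let $x(\theta)$ be the vector of signs of the numbers $\ip{u_i}\theta$, and put $\Sigma':=\int xx^Td\mu\in\CUT_n$. We have $|x_ix_j-n\ip{u_i}\theta\ip{u_j}\theta|\leq\eps$ on $S_n$, and therefore
\[
|\Sigma'_{ij}-\Sigma_{ij}|\leq\eps+|\ip{(M-I)u_i}{u_j}|\leq3\eps\sqrt n .
\]
It follows that $\sum_{i<j}|\Sigma'_{ij}-\Sigma_{ij}|\leq\frac32n^{5/2}\eps\leq\delta$.

For $i\neq j$, the matrices $I\pm(e_ie_j^T+e_je_i^T)$ belong to $\CUT_n$: take independent symmetric signs, except that $x_j=\pm x_i$. By convexity, $I+(\Sigma-\Sigma')/\delta\in\CUT_n$, and hence
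\[
\frac{\Sigma+\delta I}{1+\delta}=\frac1{1+\delta}\,\Sigma'+\frac\delta{1+\delta}\Big(I+\frac{\Sigma-\Sigma'}\delta\Big)\in\CUT_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{ThmB})]
We start with (ii) for $m=n$. After enlarging $C$, we may assume that $n$ is large. Consider the homothety $\phi(Y):=(Y+\delta I)/(1+\delta)$ of $\mathcal E_n$ into itself, and the set
\[
\mathcal G:=\big\{Y\in\mathcal E_n:\ Y\text{ is invertible},\ \tr Y^{-1}\leq n^5,\ \phi(Y)\in\CUT_n\big\}.
\]
By Proposition \ref{PropIsotropic}, Lemma \ref{LemRound} and Lemma \ref{LemGood}\,(d), we have $\prb[\Sigma\in\mathcal G]\geq1-Cn^{-1/2}$. For $Y\in\mathcal G$,
\[
\det\phi(Y)\leq\det(Y+\delta I)\leq e^{\delta\tr Y^{-1}}\det Y\leq e^{1/n}\det Y .
\]
By Proposition \ref{PropDensity}, the density of $\Sigma$ is proportional to $\det^{-1/2}$. The Jacobian of $\phi$ is $(1+\delta)^{-N}$, so a change of variables gives
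\[
\prb[\Sigma\in\CUT_n]\geq\prb[\Sigma\in\phi(\mathcal G)]\geq(1+\delta)^{-N}e^{-1/(2n)}\,\prb[\Sigma\in\mathcal G]\geq1-Cn^{-1/2}.
\]

Now let $m\geq n$. The matrix $\Sigma_{n,m}$ has the law of the leading $n\times n$ block of $\Sigma_{m,m}$, and such a block of an element of $\CUT_m$ lies in $\CUT_n$. Hence $\prb[\Sigma_{n,m}\in\CUT_n]\geq1-Cm^{-1/2}$.

Next let $2\leq m<n$, and let $v_1,\dots,v_n\in\Sph^{m-1}$ be the underlying points. If $\Sigma_{n,m}\in\CUT_n$, then its range contains a sign vector $x$. Thus some $z\in\R^m$ satisfies $\ip{v_i}z=x_i$ for all $i$. For fixed $x$, the first $m$ equations almost surely determine a vector $z\neq0$, and the next equation then holds with probability zero. A union over $x$ completes the proof of (ii).

The bounds in (i) are the case $m=n+1$ of (ii), because $\Sigma_{n,n+1}$ is uniform on $\mathcal E_n$. Proposition \ref{PropDensity} also gives the known formula
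\[
\vol_N(\mathcal E_n)=\frac{\pi^{n(n-1)/4}\prod_{j=1}^n\Gamma\big(\frac{j+1}2\big)}{\Gamma\big(\frac{n+1}2\big)^n}=\prod_{j=1}^{n-1}\bigg(\frac{\sqrt\pi\,\Gamma\big(\frac{j+1}2\big)}{\Gamma\big(\frac j2+1\big)}\bigg)^j .
\]
By Stirling's series, the logarithm of the $j$-th factor on the right is $\frac j2\log\frac{2\pi}j-\frac14+O(j^{-2})$. By the Euler--Maclaurin formula, there is a constant $c_*$ with
\[
\sum_{j=1}^{n-1}j\log j=\Big(\frac{n^2}2-\frac n2+\frac1{12}\Big)\log n-\frac{n^2}4+c_*+O(1/n).
\]
Consequently, for some absolute constant $\kappa>0$,
\[
\log\vol_N(\mathcal E_n)=\frac{n(n-1)}4\log\frac{2\pi}n+\frac{n^2}8-\frac n4-\frac{\log n}{24}+\log\kappa+O(1/n),
\]
and \eqref{EqVolume} follows.
\end{proof}

We close with two consequences for the construction of random vectors with prescribed correlations.

\begin{cor}\label{CorRealize}
Let $Y$ be uniformly distributed on $\mathcal E_n$. With probability at least $1-Cn^{-1/2}$, both of the following statements hold.
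\begin{itemize}
\item[(i)] There are real numbers $J_{ij}$, $i<j$, such that $Y$ is the correlation matrix of the Gibbs measure on $\{-1,1\}^n$ proportional to $\exp(\sum_{i<j}J_{ij}x_ix_j)$.
\item[(ii)] For every symmetric law $\eta$ on $\R$ with finite, positive variance, $Y$ is the correlation matrix of a random vector whose coordinates all have law $\eta$.
\end{itemize}
\end{cor}

\begin{proof}
The boundary of $\CUT_n$ is a null set. So, by Theorem \ref{ThmB}, the matrix $Y$ lies in the interior of $\CUT_n$ with the stated probability. The mean map of a minimal exponential family is onto the interior of its set of mean parameters \cite[Theorem 3.3]{WJ08}, which gives (i). For (ii), let $X$ have the Gibbs law from (i), and let $\xi\sim\eta$ be independent of $X$. Then $\xi X$ has the required properties.
\end{proof}

\begin{rem}
Taking for $\eta$ a uniform law, we see that almost every large correlation matrix is a matrix of Spearman rank correlations. This is true of every correlation matrix when $n\leq9$ \cite{DevLet15}, and it fails for some when $n\geq12$ \cite{WWW19}.
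\end{rem}

\end{document}
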